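\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Moments of centred sums, beyond symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the best constant in the moment form of the Marcinkiewicz--Zygmund inequality for independent centred random variables, for every real $p \geq 2$. It is the Gaussian one, so Haagerup's sharp Khinchin inequality needs no symmetry. For the square function form, we determine the exact range of even $p$ in which the Gaussian constant persists.
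\end{abstract}

\section{Introduction}

A sum of $n$ independent centred random variables is typically of order $\sqrt n$. In $L_2$ this is an identity. In $L_p$ with $p>2$ it is an inequality of Marcinkiewicz and Zygmund \cite{MZ}, which underlies rates in the law of large numbers, error bounds for Monte Carlo methods and many estimates for empirical measures. This paper concerns its best constant.

\subsection{Probabilistic motivation: the Marcinkiewicz--Zygmund inequality}

We write $\|X\|_p = (\E|X|^p)^{1/p}$. Let $X_1, \dots, X_n$ be independent centred random variables in $L_p$, $p \geq 2$, and let $S$ be their sum. Denote by $B_p$ and $C_p$ the least constants, independent of $n$ and of the distributions, in the \emph{square function form}
\begin{equation}\label{eq:square}
\|S\|_p \leq B_p\|V\|_p, \qquad V = \Big(\sum_{j=1}^n X_j^2\Big)^{1/2},
\end{equation}
and in the \emph{moment form}
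\begin{equation}\label{eq:moment}
\|S\|_p \leq C_p\Big(\sum_{j=1}^n \|X_j\|_p^2\Big)^{1/2}.
\end{equation}
By Minkowski's inequality, $C_p \leq B_p$. The moment form goes back to Whittle \cite{Wh}. It is often quoted through its consequence
\begin{equation}\label{eq:DJ}
\E|S|^p \leq D_p\, n^{p/2-1}\sum_{j=1}^n \E|X_j|^p,
\end{equation}
see Dharmadhikari and Jogdeo \cite{DJ}. The least constant here satisfies $D_p \leq C_p^p$.

Ren and Liang \cite{RL} studied the problem of finding $D_p$ and showed that $D_p^{1/p}$ is of order $\sqrt p$. Ferger \cite{Fer} identified the best constants for symmetric summands and improved the general estimate. Rio \cite{Rio} proved that $C_p \leq \sqrt{p-1}$, in fact for all martingale differences. This is the bound in current use (see, e.g.\ Theorem 6 in \cite{DFM}). To our knowledge, the exact constants for general centred summands were not known, apart from elementary cases such as $p=2,4$.

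\subsection{Analytic motivation: Khinchin's inequality}

Throughout, $G$ is a standard Gaussian random variable and
\[
\gamma_p = \E|G|^p = \frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}{2}\Big), \qquad \text{so that} \qquad \gamma_{p+2} = (p+1)\gamma_{p}.
\]
For weighted random signs, both \eqref{eq:square} and \eqref{eq:moment} become Khinchin's inequality, whose best constant for $p \geq 2$ is $\|G\|_p$. This is due to Whittle \cite{Wh} for $p \geq 3$ and to Haagerup \cite{Haa} in the harder range $2<p<3$ (see also \cite{Mor}). Conditioning on the $|X_j|$ extends it to all symmetric summands. Together with symmetrisation, this gives
\[
\|G\|_p \leq C_p \leq B_p \leq 2\|G\|_p.
\]
The question is whether the lack of symmetry has a price.

\subsection{Specifics and our results}

Our main result says that in the moment form it has none.

\begin{theorem}\label{thm:main}
Let $p \geq 2$. For every $n \geq 1$ and independent centred random variables $X_1, \dots, X_n$ in $L_p$, we have
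\begin{equation}\label{eq:main}
\Big\|\sum_{j=1}^n X_j\Big\|_p \leq \|G\|_p\Big(\sum_{j=1}^n \|X_j\|_p^2\Big)^{1/2}.
\end{equation}
Consequently, $C_p = \|G\|_p$ and $D_p = \gamma_p$.
\end{theorem}

\begin{remark}
The last assertion follows by applying the central limit theorem to random signs. Since $\|G\|_p \sim \sqrt{p/e}$, the gain over Rio's bound is a factor of roughly $e^{p/2}$ in the $p$th moment. For $p=3$, the constant in \eqref{eq:DJ} drops from $2.82..$ to $1.59..$
\end{remark}

\begin{remark}
Inequality \eqref{eq:main} holds with the same constant for random vectors with values in a space $L_p(\mu)$, with $\|X\|_p$ read as $(\E\|X\|^p)^{1/p}$. To see this, apply \eqref{eq:main} pointwise, integrate against $\mu$ and use Minkowski's inequality in $L_{p/2}(\mu)$. In particular, it holds in Hilbert spaces, which embed isometrically in $L_p$.
\end{remark}

For the square function form, the answer depends on $p$. Let
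\[
\alpha = \max_{x>0}\frac{\log(e^x-x)}{x^2} = 0.557..
\]

\begin{theorem}\label{thm:square}
We have $B_p = \|G\|_p$ for $p = 2,4,6,8,10$, whereas $B_p > \|G\|_p$ for every real $p>10$. Moreover, $B_p/\|G\|_p \to \sqrt{2\alpha} = 1.05..$ as $p \to \infty$ along even integers.
\end{theorem}

Thus for $p>10$, Theorem \ref{thm:main} is not a consequence of \eqref{eq:square}. We do not determine $B_p$ for the remaining exponents.

Theorems \ref{thm:main} and \ref{thm:square} are proved in Sections \ref{sec:main} and \ref{sec:square}. Section \ref{sec:final} lists what is left open.

\section{Proofs: Khinchin's constant, beyond symmetry (Theorem \ref{thm:main})}\label{sec:main}

\subsection{Overview}

We adapt the scheme that Brazitikos, Tang and Tkocz \cite{BTT}, building on Hunter \cite{Hun}, used for sums of exponentials. At a critical point on the sphere of coefficients, the Lagrange equations and an integration by parts turn the $p$th moment into the $(p-2)$th moment of a modified sum. This sets up an induction on $p$. The base range $2<p<4$ is treated with Fourier analysis and with the same identity, written for the largest coefficient.

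In our setting, the summands can be taken two-valued, and integration by parts replaces one of them by a uniform random variable. This is the zero bias transform of Goldstein and Reinert \cite{GR}. For random signs, it was used to lower the exponent in \cite{BMNO}, where the uniform variable was also expanded as a series of signs. Without symmetry, the uniform variable is no longer centred. The main point is that its mean is paid for by the gap between the $L_2$ and $L_p$ norms of a skewed summand. The Fourier part follows Haagerup \cite{Haa}.

\subsection{Auxiliary lemmas}

Throughout this section, $p>2$, $q = p-2$, and $U$ is uniform on $[-1,1]$ and independent of everything else. Every centred random variable with two values is a multiple of some $\xi_\delta$, $0 \leq \delta < 1$, where
\[
\mathbb{P}(\xi_\delta = \delta+1) = \frac{1-\delta}{2}, \qquad \mathbb{P}(\xi_\delta = \delta-1) = \frac{1+\delta}{2}.
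\]
Note that $\E\xi_\delta^2 = 1-\delta^2$. We put
\[
N_q = N_q(\delta) = \left(\frac{(1+\delta)^{q+1}+(1-\delta)^{q+1}}{2}\right)^{1/q}.
\]

\begin{lemma}\label{lm:two-point}
Let $\xi = \xi_\delta$. Then the following hold.
\begin{enumerate}[(i)]
\item $\|\xi\|_p^p = (1-\delta^2)N_q^q$. Moreover, $N_q$ is nondecreasing in $q$, $N_q \geq 1$, $N_1 = 1+\delta^2$ and $N_2^2 = 1+3\delta^2$. In particular, $\|\xi\|_p \leq N_q$.
\item $\E[\xi f(\xi)] = (1-\delta^2)\E f'(\delta+U)$ for every $C^1$ function $f$.
\item $|\E e^{it\xi}|^s \leq \delta^2 + (1-\delta^2)|\cos t|^s$ for $t \in \R$ and $s \geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities in (i) are direct calculations. The number $N_q$ is the $L_q$-norm of a random variable equal to $1\pm\delta$ with probabilities $\frac{1\pm\delta}{2}$, which gives the monotonicity. Convexity of $x^{q+1}$ gives $N_q \geq 1$. In (ii), both sides equal $\frac{1-\delta^2}{2}(f(\delta+1)-f(\delta-1))$. For (iii), we have $|\E e^{it\xi}|^2 = \delta^2+(1-\delta^2)\cos^2 t$, and $x^{s/2}$ is convex.
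\end{proof}

Next we record some facts about Gaussian moments.

\begin{lemma}\label{lm:gauss}
For $q \geq 2$, we have $\|G\|_q^2 \geq (q+2)/4$. The quantity $\kappa_q = \gamma_{q+2}^{2/q}$ satisfies $\kappa_q > 2.07$ for $q>0$, and $\kappa_q \geq 8/\pi$ for $q \geq 1$.
\end{lemma}

\begin{proof}
Let $\psi = \Gamma'/\Gamma$. By its concavity, $\psi(x+\frac12) \geq \int_x^{x+1}\psi = \log x$. The function $f(q) = 2\log\gamma_q - q\log\frac{q+2}{4}$ vanishes at $q=2$, and with $y = \frac{q}{q+2} \in [\frac12,1)$,
\[
f'(q) = \log 2 + \psi\Big(\frac{q+1}{2}\Big) - \log\frac{q+2}{4} - y \geq \log(4y) - y > 0.
\]
This proves the first claim. Since $\log\gamma_p$ is convex in $p$ and vanishes at $p=2$, $\kappa_q$ is nondecreasing. Finally, $\kappa_{0+} = 2e^{\psi(3/2)} = 2.074..$ and $\kappa_1 = 8/\pi$.
\end{proof}

For $2<p<4$, a change of variables shows that there is a constant $c_p>0$ with
\begin{equation}\label{eq:Fourier}
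|x|^p = c_p\int_0^\infty \Big(\cos tx - 1 + \frac{t^2x^2}{2}\Big)\frac{\dd t}{t^{p+1}}, \qquad x \in \R.
\end{equation}
For $s \geq 2$, let
\[
H(s) = c_p\int_0^\infty \Big(|\cos t|^s - 1 + \frac{st^2}{2}\Big)\frac{\dd t}{t^{p+1}}.
\]
The integrand is nonnegative, and \eqref{eq:Fourier} with $x=2$ gives $H(2) = 2^{p-1}$. For $2<p<3$, the next lemma is Haagerup's integral inequality (see \cite{Haa, Mor}). We give a short proof for the whole range. As in Nazarov and Podkorytov \cite{NP}, it compares level sets.

\begin{lemma}\label{lm:integral}
For $2<p<4$ and $s \geq 2$, we have $H(s) \leq \gamma_p s^{p/2}$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:Fourier} over $x = \sqrt{s}\,G$ shows that the claim is equivalent to $\int_0^\infty (e^{-st^2/2}-|\cos t|^s)t^{-p-1}\dd t \geq 0$. On $(0,\pi/2)$, we have $\cos t \leq e^{-t^2/2}$. The weight $(2t/\pi)^{2-p}$ is at least $1$ there and at most $1$ elsewhere. It therefore suffices to show that
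\begin{equation}\label{eq:bulk-tail}
\int_0^{\pi/2}\frac{e^{-st^2/2}-\cos^s t}{t^3}\,\dd t \geq \int_{\pi/2}^\infty \frac{|\cos t|^s}{t^3}\,\dd t.
\end{equation}

The product formula for the cosine shows that in the expansion
\[
-2\log\cos t = t^2+\frac{t^4}{6}+\sum_{k \geq 3}b_kt^{2k},
\]
we have $b_k \geq \frac2k(2/\pi)^{2k} \geq 6^{1-k}$. Hence $-2\log\cos t \geq t^2/(1-t^2/6)$ on $(0,\pi/2)$. Given $v \in (0,1)$, define $t_v \in (0,\pi/2)$ and $x_v>0$ by $\cos^s t_v = e^{-sx_v^2/2} = v$. The last inequality says that $t_v^{-2}-x_v^{-2} \geq \frac16$. By Fubini's theorem,
\[
\int_0^\infty \frac{e^{-st^2/2}-\1_{\{t<\pi/2\}}\cos^s t}{t^3}\,\dd t = \int_0^1\int_{t_v}^{x_v}\frac{\dd t}{t^3}\,\dd v \geq \frac{1}{12}.
\]
Since $s \geq 2$, \eqref{eq:bulk-tail} will follow from $\int_{\pi/2}^\infty(\cos^2t+e^{-t^2})t^{-3}\dd t \leq \frac1{12}$. Two integrations by parts give
\[
\int_{\pi/2}^\infty\frac{\cos^2t}{t^3}\,\dd t = -\int_\pi^\infty\frac{\cos u}{u}\,\dd u = \mathrm{Ci}(\pi) < 0.074.
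\]
Moreover, $\int_{\pi/2}^\infty e^{-t^2}t^{-3}\dd t \leq \frac12(2/\pi)^4e^{-\pi^2/4} < 0.007$. The sum is less than $\frac1{12}$.
\end{proof}

\begin{lemma}\label{lm:Holder}
Let $2<p<4$ and let $X_1, \dots, X_n$ be independent, centred and two-valued. If $w_j \in (0,\frac12]$ and $\sum w_j = 1$, then
\[
\E\Big|\sum_{j=1}^n X_j\Big|^p \leq \sum_{j=1}^n w_jH(1/w_j)\|X_j\|_p^p.
\]
\end{lemma}

\begin{proof}
Write $X_j = y_j\xi_{\delta_j}$ and $s_j = 1/w_j$, and let $S = \sum X_j$. By the AM--GM inequality, $\mathrm{Re}\,\E e^{itS} \leq \sum w_j|\E e^{itX_j}|^{s_j}$. Lemma \ref{lm:two-point}(iii) then gives
\[
\mathrm{Re}\,\E e^{itS}-1+\frac{t^2}{2}\E S^2 \leq \sum_{j=1}^n w_j(1-\delta_j^2)\Big(|\cos y_jt|^{s_j}-1+\frac{s_jy_j^2t^2}{2}\Big).
\]
Integrate using \eqref{eq:Fourier}, and note that $(1-\delta_j^2)|y_j|^p \leq \|X_j\|_p^p$ by Lemma \ref{lm:two-point}(i).
\end{proof}

The last lemma deals with low moments of a shifted uniform random variable.

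\begin{lemma}\label{lm:uniform}
Let $0<q\leq1$ and $K = q(4+q)/5$. For every $y \in \R$,
\[
F_q(y) := (q+1)\E|y+U|^q \leq 1+Ky^2.
\]
Moreover, $N_q(\delta)^q \geq 1+\frac{q(q+1)}{2}\delta^2$.
\end{lemma}

\begin{proof}
The function $F_q$ is even. Suppose first that $y>1$, so that
\[
F_q(y) = \tfrac12\big((y+1)^{q+1}-(y-1)^{q+1}\big).
\]
The third derivative of this expression in $q$ is nonnegative, and $F_0=1$. Hence $(F_q(y)-1)/q$ is convex in $q$, and
\[
\frac{F_q(y)-1}{q} \leq (1-q)h(y)+q(2y-1),
\]
where $h(y) = \frac12\big((y+1)\log(y+1)-(y-1)\log(y-1)\big)$. The function $h$ is concave on $(1,\infty)$. Its tangent at $y = 8/7$ gives
\[
h(y) \leq \frac y2\log15-\frac12\log\frac{49}{15} \leq 1.36y-0.59 \leq \frac45y^2.
\]
As $2y-1 \leq y^2$, the claim follows for $y>1$, and by continuity for $y=1$.

For $0 \leq y \leq 1$, we have $F_q(y) = \sum_{k \geq 0}\binom{q+1}{2k}y^{2k}$, and all the coefficients are nonnegative. Thus $F_q(y)-1 \leq (F_q(1)-1)y^2 \leq Ky^2$. The same series bounds $N_q(\delta)^q = F_q(\delta)$ from below.
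\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $p=2$, \eqref{eq:main} is an identity. Step I shows that \eqref{eq:main} for an exponent $q \geq 2$ implies it for $p=q+2$. Step II covers $2<p<4$. Both steps rest on the following preparation.

\medskip
\emph{Step 0: The identity at a critical point.}
Every centred law is a mixture of centred laws with at most two atoms (see, e.g.\ Lemma 14.4 in \cite{Kal}). Let $\omega_j$ be independent mixing parameters for the $X_j$, and put $A_j = \E[|X_j|^p \mid \omega_j]^{1/p}$. If \eqref{eq:main} holds for two-valued summands, then conditioning and Minkowski's inequality give
\[
\E\Big|\sum X_j\Big|^p \leq \gamma_p\E\Big(\sum A_j^2\Big)^{p/2} \leq \gamma_p\Big(\sum\|X_j\|_p^2\Big)^{p/2}.
\]
So we fix $\delta_1,\dots,\delta_n \in [0,1)$, take independent $Y_j = \xi_{\delta_j}/\|\xi_{\delta_j}\|_p$, and consider
\[
M = \max\Big\{\E\Big|\sum_{j=1}^n x_jY_j\Big|^p : \ \sum_{j=1}^n x_j^2 = 1\Big\}.
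\]
Our goal is to show that $M \leq \gamma_p$.

Let $x$ be a maximiser, $S = \sum x_jY_j$ and $\Phi(t) = |t|^p$. Discarding zero coordinates and relabelling, we can assume that all $x_j \neq 0$ and that $w = x_1^2$ is the largest of the $x_j^2$. By homogeneity, the Lagrange equations read $\E[Y_j\Phi'(S)] = pMx_j$. Abbreviate
\[
\delta = \delta_1, \qquad \xi = \xi_{\delta_1}, \qquad a = \|\xi\|_p, \qquad N = N_q(\delta), \qquad \tau = \frac{1-w}{w}.
\]
Then $\frac{a}{x_1}S = \xi+R$, where $R$ is independent of $\xi$. It is a sum of independent centred random variables whose squared $L_p$-norms add up to $\tau a^2$. The first Lagrange equation, multiplied by $x_1$ and rescaled, becomes
\[
\E[\xi\,\Phi'(\xi+R)] = pMa^pw^{-q/2}.
\]
By Lemma \ref{lm:two-point}(ii), the left hand side equals $p(p-1)(1-\delta^2)\E|R+\delta+U|^q$. Since $a^p = (1-\delta^2)N^q$, we obtain
\begin{equation}\label{eq:crux}
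M = (q+1)\,\frac{w^{q/2}}{N^q}\,\E|R+\delta+U|^q.
\end{equation}

\medskip
\emph{Step I: From $q \geq 2$ to $p = q+2$.}
Suppose that \eqref{eq:main} holds with exponent $q$. The variable $U$ has the same law as $\sum_{k \geq 1}2^{-k}\varepsilon_k$, with independent random signs $\varepsilon_k$, and $\sum_{k\geq1} 4^{-k} = \frac13$. We apply the hypothesis to $R$ plus the partial sums of this series and use $\|\cdot\|_q \leq \|\cdot\|_p$. With the triangle inequality, this gives
\[
\|R+\delta+U\|_q \leq \|G\|_q\big(\sqrt P+z\big), \qquad P = \tau a^2+\frac13, \qquad z = \frac{\delta}{\|G\|_q}.
\]
Since $2z\sqrt P \leq \frac32z^2P+\frac23$, we have
\begin{equation}\label{eq:shift}
\big(\sqrt P+z\big)^2 \leq \Big(1+\frac32z^2\Big)(\tau a^2+1).
\end{equation}

We bound the two terms on the right separately. First, $z \leq \delta$, so
\[
1+\tfrac32z^2 \leq 1+3\delta^2 \leq N^2.
\]
Second, $\log\frac{1+3s}{1-s} \geq 3s$ on $[0,1)$, because the derivative $\frac{4}{(1+3s)(1-s)}$ is at least $3$. By Lemmas \ref{lm:two-point}(i) and \ref{lm:gauss},
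\[
\frac{N^2}{a^2} = \Big(\frac{N^2}{1-\delta^2}\Big)^{2/p} \geq \Big(\frac{1+3\delta^2}{1-\delta^2}\Big)^{2/p} \geq 1+\frac{6\delta^2}{p} \geq 1+\frac32z^2.
\]
The right hand side of \eqref{eq:shift} is therefore at most $(\tau+1)N^2 = N^2/w$. Now \eqref{eq:crux} yields $M \leq (q+1)\gamma_q = \gamma_p$.

\medskip
\emph{Step II: The range $2<p<4$.}
Here $0<q<2$. Let $w_0 = \frac47$ if $q<1$, and $w_0 = \frac35$ if $q \geq 1$. We distinguish four cases.

\smallskip
\emph{Case 1: $w \leq \frac12$.} Lemma \ref{lm:Holder} with $w_j = x_j^2$ and Lemma \ref{lm:integral} give $M \leq \gamma_p\sum x_j^2 = \gamma_p$.

\smallskip
\emph{Case 2: $\frac12<w\leq w_0$.} We use Lemma \ref{lm:Holder} with $w_1 = \frac12$ and $w_j = \frac{x_j^2}{2(1-w)}$ for $j \geq 2$. By $H(2) = 2^{p-1}$, Lemma \ref{lm:integral} and the concavity of $t^{q/2}$,
\[
\frac{M}{\gamma_p} \leq w\Big(\frac{4w}{\kappa_q}\Big)^{q/2}+(1-w)\big(2(1-w)\big)^{q/2} \leq \Big(\frac{4w^2}{\kappa_q}+2(1-w)^2\Big)^{q/2}.
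\]
The last bracket is convex in $w$, so it is enough to bound it at the endpoints. By Lemma \ref{lm:gauss}, it is less than $1$ at $w=\frac12$. At $w=w_0$, it is at most $\frac{1}{49}\big(\frac{64}{2.07}+18\big)<1$ if $q<1$, and at most $\frac{9\pi}{50}+\frac{8}{25}<1$ if $q \geq 1$.

\smallskip
\emph{Case 3: $q \geq 1$ and $w>\frac35$.} Since $\E R^2 \leq \tau a^2$, Jensen's inequality gives
\[
\E|R+\delta+U|^q \leq \Big(\tau a^2+\delta^2+\frac13\Big)^{q/2}.
\]
We have $a \leq N$ and $N \geq 1+\delta^2$. Also, $s+\frac13 \leq \frac38(1+s)^2$ for all real $s$. Hence
\[
\frac{w}{N^2}\Big(\tau a^2+\delta^2+\frac13\Big) \leq 1-w+\frac38w < \frac58 < \frac2\pi = \|G\|_1^2 \leq \|G\|_q^2.
\]
By \eqref{eq:crux}, $M \leq (q+1)\gamma_q = \gamma_p$.

\smallskip
\emph{Case 4: $q<1$ and $w>\frac47$.} Now $0 \leq \tau<\frac34$. Put $s = \delta^2$. By \eqref{eq:crux} and Lemma \ref{lm:uniform},
\[
M \leq \frac{1+K(\tau a^2+s)}{(1+\tau)^{q/2}\big(1+\frac{q(q+1)}{2}s\big)}.
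\]
The AM--GM inequality and $N^2 \leq 1+3s$ give
\[
a^2 = (1-s)^{2/p}(N^2)^{q/p} \leq \frac2p(1-s)+\frac qp(1+3s) \leq 1-s+2qs.
\]
It therefore suffices to show that
\begin{equation}\label{eq:corners}
1+K\big(\tau(1-s+2qs)+s\big) \leq \gamma_p(1+\tau)^{q/2}\Big(1+\frac{q(q+1)}{2}s\Big)
\end{equation}
for $(\tau,s) \in [0,\frac34]\times[0,1]$. The right side minus the left side is affine in $s$ and concave in $\tau$, so only the four corners need checking. Recall that $K = 0.8q+0.2q^2$. By Lemma \ref{lm:gauss},
\[
\gamma_p \geq 1+0.36q, \qquad \gamma_p(7/4)^{q/2} \geq e^{0.64q} \geq 1+0.64q+0.2q^2.
\]
\begin{itemize}
\item At $(0,0)$, \eqref{eq:corners} reads $1 \leq \gamma_p$.
\item At $(0,1)$, the left side is $1+0.8q+0.2q^2$ and the right side is at least $1+0.86q+0.68q^2$.
\item At $(\frac34,0)$, the left side is $1+0.6q+0.15q^2$ and the right side is at least $1+0.64q+0.2q^2$.
\item At $(\frac34,1)$, the left side is $1+0.8q+1.4q^2+0.3q^3$ and the right side is at least $1+1.14q+1.02q^2+0.42q^3$. The difference is $q(0.34-0.38q+0.12q^2)$, and the quadratic factor has negative discriminant.
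\end{itemize}
This proves \eqref{eq:corners} and completes the proof. \qed

\section{Proofs: The square function form (Theorem \ref{thm:square})}\label{sec:square}

\subsection{Overview}

For an even exponent, we lower it by two repeatedly, once for each summand, until nothing is left. Doing this on both sides of \eqref{eq:square} gives two expansions, which for $p \leq 10$ can be compared term by term. The first order version of the expansion appears in Pinelis's work on Rosenthal's inequality \cite{Pin}. The lower bounds on $B_p$ come from Poisson random variables.

\subsection{Expansions}

Let $T_j$ have density $2(1-t)$ on $[0,1]$ and let $W_j$ be uniform on $[0,1]$. We take them independent of each other and of the $X_j$.

\begin{lemma}\label{lm:expand}
Let $p=2m$ be even. For $J \subset \{1,\dots,n\}$ with $|J| \leq m$, write $\ell = m-|J|$ and $Q_J = \frac{m!}{\ell!}\prod_{j \in J}X_j^2$. Then
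\[
\frac{\E S^{2m}}{\gamma_{2m}} = \sum_J\frac{1}{\gamma_{2\ell}}\E\Big[Q_J\Big(\sum_{j \in J}X_jT_j\Big)^{2\ell}\Big], \qquad
\E V^{2m} = \sum_J\E\Big[Q_J\Big(\sum_{j \in J}X_j^2W_j\Big)^{\ell}\Big].
\]
\end{lemma}

\begin{proof}
For a polynomial $f$, Taylor's formula and $\E X_j=0$ give
\begin{align*}
\E f(y+X_j) &= f(y)+\tfrac12\E\big[X_j^2f''(y+X_jT_j)\big],\\
\E f(y+X_j^2) &= f(y)+\E\big[X_j^2f'(y+X_j^2W_j)\big].
\end{align*}
Apply these for $j = 1,\dots,n$ in turn, starting from $f(y)=y^{2m}$ and $f(y)=y^m$ respectively. It remains to note that $\frac{(2m)!}{2^{m-\ell}(2\ell)!} = \frac{\gamma_{2m}}{\gamma_{2\ell}}\cdot\frac{m!}{\ell!}$.
\end{proof}

\begin{lemma}\label{lm:termwise}
For nonnegative integers $k,\ell$ with $k+\ell \leq 5$ and real $x_1,\dots,x_k$,
\[
\E\Big(\sum_{j=1}^kx_jT_j\Big)^{2\ell} \leq \gamma_{2\ell}\,\E\Big(\sum_{j=1}^kx_j^2W_j\Big)^\ell.
\]
\end{lemma}

\begin{proof}
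The case $\ell=0$ is trivial. For $\ell=1$, we have $k \leq 4$, and the left side is
\[
\frac1{18}\sum x_j^2+\frac19\Big(\sum x_j\Big)^2 \leq \frac{2k+1}{18}\sum x_j^2 \leq \frac12\sum x_j^2.
\]
For $\ell \geq 2$, we use $(\sum x_jT_j)^2 \leq k\sum x_j^2T_j^2$ and $\E T_j^{2r} = \E W_j^r/(2r+1)$. Expanding the $\ell$th power bounds the left side by $\frac{k^\ell}{2\ell+1}\E(\sum x_j^2W_j)^\ell$. Finally, $k^\ell \leq 9 \leq (2\ell+1)\gamma_{2\ell}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:square}}

Lemmas \ref{lm:expand} and \ref{lm:termwise} give $B_p = \|G\|_p$ for even $p \leq 10$.

For the lower bounds, let $\Pi_\mu$ be Poisson with mean $\mu$. If the $X_j$ are centred Bernoulli variables with parameter $\mu/n$, then $S \to \Pi_\mu-\mu$ and $V^2 \to \Pi_\mu$ in distribution as $n \to \infty$, and all moments converge. Thus
\begin{equation}\label{eq:Poisson}
B_p^p \geq \frac{\E|\Pi_\mu-\mu|^p}{\E\Pi_\mu^{p/2}}, \qquad \mu>0.
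\end{equation}

\emph{The case $p>10$.} For small $h>0$ and $\theta \in [0,1]$, let
\[
Z_\theta = h\big(\Pi_{\theta/h^2}-\theta/h^2\big)+\sqrt{1-\theta}\,G,
\]
with independent summands. If $f$ is $C^5$ with polynomially bounded derivatives, then, uniformly in $\theta$,
\begin{align*}
\frac{\dd}{\dd\theta}\E f(Z_\theta) &= \E\Big[\frac{f(Z_\theta+h)-f(Z_\theta)-hf'(Z_\theta)}{h^2}-\frac12f''(Z_\theta)\Big]\\
&= \frac h6\E f'''(Z_\theta)+\frac{h^2}{24}\E f^{(4)}(Z_\theta)+O(h^3).
\end{align*}
For $f$ of class $C^3$, the same expression is $O(h)$. The function $\Phi(t)=|t|^p$ is $C^{10}$. Hence $\E\Phi^{(k)}(Z_\theta) = \E\Phi^{(k)}(G)+O(h)$ for $k=4,6$, and then $\E\Phi'''(Z_\theta) = \frac{\theta h}{6}\E\Phi^{(6)}(G)+O(h^2)$. We have
\[
\E\Phi^{(4)}(G) = p(p-2)\gamma_p, \qquad \E\Phi^{(6)}(G) = p(p-2)(p-4)\gamma_p.
\]
Taking $f=\Phi$ and integrating over $\theta$, we get
\[
\E|Z_1|^p = \gamma_p\Big(1+\frac{p(p-1)(p-2)}{72}h^2+O(h^3)\Big).
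\]
On the other hand, $\E(1+hZ_1)^{p/2} = 1+\frac{p(p-2)}{8}h^2+O(h^3)$. So \eqref{eq:Poisson} with $\mu = h^{-2}$ gives
\[
\frac{B_p^p}{\gamma_p} \geq 1+\frac{p(p-2)(p-10)}{72}h^2+O(h^3),
\]
which exceeds $1$ for small $h$.

\medskip
\emph{The limit $p \to \infty$.} Since $\|G\|_p \sim \sqrt{p/e}$, we need to show that $B_p \sim \sqrt{2\alpha p/e}$ along even $p$.

In the multinomial expansion of $S^p$, the terms in which some $X_j$ has exponent $1$ have mean zero. So $\E S^p/p!$ is the mean of the coefficient of $z^p$ in $\prod(e^{zX_j}-zX_j)$. For every $z>0$, this coefficient is at most
\[
z^{-p}\prod_{j=1}^n\big(e^{z|X_j|}-z|X_j|\big) \leq z^{-p}e^{\alpha z^2V^2}.
\]
The infimum over $z$ of the right side is $(2\alpha eV^2/p)^{p/2}$. Thus $B_p^p \leq p!\,(2\alpha e/p)^{p/2}$, and Stirling's formula gives the upper bound.

For the lower bound, let $x$ attain the maximum defining $\alpha$. Put
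\[
\eta = \alpha x^2 = \log(e^x-x), \qquad \lambda = \frac{1}{x(e^x-1)}, \qquad \mu = \lambda p.
\]
Keeping only the event $\Pi_\mu = \lceil\mu e^x\rceil$ and using Stirling's formula, we get
\[
\|\Pi_\mu-\mu\|_p \geq (1+o(1))\,\frac px\,e^{-\lambda(xe^x-e^x+1)}.
\]
Moreover,
\[
\E\Pi_\mu^{p/2} \leq \Big(\frac{p}{2e\eta}\Big)^{p/2}\E e^{\eta\Pi_\mu} = \Big(\frac{p}{2e\eta}\Big)^{p/2}e^{p\lambda(e^x-x-1)}.
\]
Since $\lambda(xe^x-e^x+1)+\lambda(e^x-x-1) = 1$, \eqref{eq:Poisson} gives $B_p \geq (1+o(1))\sqrt{2\alpha p/e}$. \qed

\section{Concluding remarks}\label{sec:final}

We close with two questions that we have not been able to answer.

\subsection{The square function at other exponents}

Theorem \ref{thm:square} suggests that $B_p = \|G\|_p$ for all real $2 \leq p \leq 10$. We also expect that for $p>10$, $B_p^p$ is the supremum over $\mu$ of the right hand side of \eqref{eq:Poisson}. For a non-even $p$, the expansion of Lemma \ref{lm:expand} does not terminate. A proof along these lines would need a version of \eqref{eq:square} for shifted sums in a base range of exponents.

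\subsection{Low moments}

For $1 \leq p<2$, the natural counterpart of \eqref{eq:main} is the reverse inequality, and one may ask whether it holds with Haagerup's constant $\min\{2^{1/2-1/p},\|G\|_p\}$. Lemma \ref{lm:two-point}(iii) and the Fourier argument remain available when no summand dominates. The obstacle is the case of one large summand. When two equal signs are extremal, the estimate at $w=\frac12$ has no slack, and Step II relies on such slack.

\end{document}
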